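\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\res{\operatornamewithlimits{Res}}
\newcommand\JK{\operatorname{JK}}
\newcommand\Ell{\operatorname{Ell}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\SO{\mathrm{SO}}
\newcommand\OO{\mathrm{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\title[Elliptic genera and Hori's dualities]{On the elliptic genera of Hori's dual gauge theories and of Pfaffian double mirrors}
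\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2011, Hori conjectured dualities between two-dimensional supersymmetric gauge theories with symplectic and orthogonal gauge groups. We prove that the elliptic genera of the dual theories agree in every rank and for every number of flavors. In the orthogonal case, his three dualities follow from a single identity, a Fourier transform on the group of half-periods. As an application, we show that Calabi--Yau linear sections of dual Pfaffian varieties of odd size have the same elliptic genus. The proofs rest on a recursion which is obtained by expanding the integrands according to their poles.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{IntroS}

The elliptic genus attaches a Jacobi form to a Calabi--Yau variety and, more generally, to a two-dimensional superconformal field theory. For $\mathcal N=(2,2)$ gauge theories, Benini, Eager, Hori, and Tachikawa \cite{BEHT} expressed it as a sum of Jeffrey--Kirwan residues of a quotient of theta functions. A conjectured duality between two such theories thus predicts an identity between explicit meromorphic functions. For unitary groups with fundamental matter, the contributing poles can be listed and the two sides matched term by term (see \cite{BEHT,GG}).

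Symplectic and orthogonal groups are harder, since the poles coming from the roots now contribute and meet in a highly degenerate way. Building on work with Tong \cite{HT}, Hori \cite{Hori} conjectured the following dualities between theories with $N$ chiral fields, or \emph{flavors}, in the defining representation:
\begin{gather*}
\Sp(2n)\leftrightarrow\Sp(2m)\qquad(N=2n+2m+1),\\
\SO(k)\leftrightarrow\OO_+(l),\qquad \OO_+(k)\leftrightarrow\SO(l),\qquad \OO_-(k)\leftrightarrow\OO_-(l)\qquad(N=k+l-1).
\end{gather*}
Here the theory on the right contains additional neutral fields, the \emph{mesons}, and $\OO_\pm$ are the two ways of gauging the group of components. He also predicted that supersymmetry is broken for smaller $N$. Kim, Kim, and Park \cite{KKP} gave evidence for the orthogonal dualities by computing elliptic genera, and Closset, Mekareeya, and Park \cite{CMP} compared topologically twisted correlators. We are not aware of a proof of the elliptic genus identities in all ranks.

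These dualities also have a geometric side. R\o dland \cite{Rodland} found two Calabi--Yau threefolds, linear sections of a Grassmannian and of a Pfaffian variety, which appear to share a mirror. The symplectic duality explains this example and extends it to a two-parameter family of \emph{Pfaffian double mirrors}, most of which are singular. Rennemo and Segal \cite{RS} proved a version of the symplectic duality for derived categories, and Borisov and Libgober \cite{BLPf} proved that the double mirrors have equal stringy $E$-functions. Their result gives the equality of the constant terms in $q$ of the elliptic genera.

In this paper, we prove the elliptic genus identities for all of the dualities above, and deduce the equality of the full elliptic genera of the double mirrors. To state the results, fix $\tau$ in the upper half-plane, set $\Lambda:=\Z\tau+\Z$ and $e(x):=e^{2\pi ix}$, and fix $z\in\C\setminus(\Q\tau+\Q)$. With $\vartheta$ the odd Jacobi theta function \eqref{theta}, we define for $A\in\N$
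\begin{equation}\label{kernel}
K_A(x):=\frac{\vartheta(z)\,\vartheta(x-Az)}{\vartheta(Az)\,\vartheta(x)},\qquad g(x):=K_1(x)=\frac{\vartheta(x-z)}{\vartheta(x)},\qquad c:=\frac{\vartheta(-z)}{\vartheta'(0)}.
\end{equation}
The symbol $\pm$ in an argument means that we multiply over all choices of signs. For $\xi=(\xi_1,\dots,\xi_N)$ and $u=(u_1,\dots,u_n)$, let
\[
F_n(u;\xi):=c^{-n}\,\frac{\prod_{a,i}g(\xi_a\pm u_i)}{\prod_{i<j}g(\pm u_i\pm u_j)},\qquad
F_n^{\Sp}(u;\xi):=\frac{F_n(u;\xi)}{\prod_i g(\pm2u_i)}.
\]
Following \cite{BEHT}, the elliptic genus of the $\Sp(2n)$ theory with $N$ flavors is
\[
Z^{\Sp}_n(\xi):=\frac1{2^nn!}\,J\big(F^{\Sp}_n\big),
\]
where $J$ denotes the sum of the Jeffrey--Kirwan residues over $\C^n/\Lambda^n$ (see Section \ref{JKS}). It is defined at first for generic $\xi$, and we will see that it extends to a meromorphic function of $\xi$. We write $\widetilde\xi:=(\frac z2-\xi_1,\dots,\frac z2-\xi_N)$. Our first result is the symplectic duality.

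\begin{theorem}\label{SpThm}
If $N=2n+2m+1$ with $n,m\in\N_0$, then
\begin{equation}\label{SpEq}
Z_n^{\Sp}(\xi)=\prod_{a<b}g(\xi_a+\xi_b)\cdot Z_m^{\Sp}\big(\widetilde\xi\,\big).
\end{equation}
If $N$ is odd and $N<2n$, then $Z^{\Sp}_n(\xi)=0$.
\end{theorem}

For orthogonal groups we need the group of half-periods $\cH:=\frac12\Lambda/\Lambda$. For $\omega=\alpha\tau+\beta\in\frac12\Lambda$, the function $g^\omega(x):=e(-\alpha z)g(x+\omega)$ depends only on the class of $\omega$. The components of the moduli space of flat $\OO(k)$-bundles on $\C/\Lambda$ correspond to the subsets $D\subseteq\cH$ such that $k=2n+|D|$ with $n\in\N_0$. The contribution of $D$ to the elliptic genus is
\[
Z_{k,D}(\xi):=\frac{J(F_{n,D})}{2^{n+|D|}\,n!},\qquad
F_{n,D}(u;\xi):=\frac{F_n(u;\xi)}{\prod_{\{\omega,\omega'\}\subseteq D}g^{\omega+\omega'}(0)}\prod_{\omega\in D}\frac{\prod_ag^\omega(\xi_a)}{\prod_ig^\omega(\pm u_i)},
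\]
where $\{\omega,\omega'\}$ runs through two-element subsets. For all other pairs $(k,D)$ we set $Z_{k,D}:=0$. Let $\eps(0):=-1$, let $\eps(\omega):=1$ for $\omega\in\cH\setminus\{0\}$, and put $\eps(D):=\prod_{\omega\in D}\eps(\omega)$. For $w\in\cH$ we define
\begin{equation}\label{Zkw}
Z_k(w;\xi):=\sum_{\substack{D\subseteq\cH\\ \sum_{\omega\in D}\omega=w}}\eps(D)^{N+k+1}\,Z_{k,D}(\xi).
\end{equation}
Here $w$ is the first Stiefel--Whitney class. The two sets $D$ with given sum and parity are complementary. They have different second Stiefel--Whitney classes and opposite signs $\eps(D)$. Thus the sign in \eqref{Zkw} is the mod $2$ theta angle, which Hori's regularity condition turns on exactly when $N-k$ is even. Finally, let $\langle w,w'\rangle$ be $-1$ if $w,w'\in\cH$ are distinct and nonzero, and $1$ otherwise.

\begin{theorem}\label{OThm}
Let $M(\xi):=\prod_{a\le b}g(\xi_a+\xi_b)$. If $N=k+l-1$ with $k,l\in\N_0$, then for every $w\in\cH$ we have
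\begin{equation}\label{OEq}
Z_k(w;\xi)=(-1)^{kl}M(\xi)\cdot\frac12\sum_{w'\in\cH}\langle w,w'\rangle\,Z_l\big(w';\widetilde\xi\,\big).
\end{equation}
If $N\le k-2$, then $Z_k(w;\xi)=0$.
\end{theorem}

Up to overall signs, which are a matter of convention, the elliptic genera of Hori's three orthogonal theories are
\[
Z^{\SO}_k(\xi):=2Z_k(0;\xi),\quad Z_k^{\OO_+}(\xi):=\sum_{w\in\cH}Z_k(w;\xi),\quad Z_k^{\OO_-}(\xi):=\sum_{w\in\cH}\eps(w)Z_k(w;\xi).
\]
Theorem \ref{OThm} therefore contains all three of his dualities.

\begin{corollary}\label{OCor}
If $N=k+l-1$ with $k,l\in\N$, then
\begin{gather*}
Z_k^{\SO}(\xi)=(-1)^{kl}M(\xi)Z_l^{\OO_+}\big(\widetilde\xi\,\big),\qquad
Z_k^{\OO_+}(\xi)=(-1)^{kl}M(\xi)Z_l^{\SO}\big(\widetilde\xi\,\big),\\
Z_k^{\OO_-}(\xi)=(-1)^{kl+1}M(\xi)Z_l^{\OO_-}\big(\widetilde\xi\,\big).
\end{gather*}
If $N=k-1$, then $Z_k^{\SO}=Z_k^{\OO_-}=M$ and $Z_k^{\OO_+}=2M$.
\end{corollary}

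We next turn to geometry. Let $P_{n,N}\subseteq\PP(\bigwedge^2\C^N)$ be the variety of skew-symmetric matrices of rank at most $2n$. Suppose that $N=2n+2m+1$ with $n,m\in\N$. Let $W\subset\bigwedge^2\C^N$ be a generic subspace of codimension $nN$, so that its annihilator $W^\perp$ has codimension $mN$ in the dual space. The Pfaffian double mirrors are
\[
X:=P_{n,N}\cap\PP(W),\qquad Y:=P_{m,N}\cap\PP\big(W^\perp\big).
\]
Both are Calabi--Yau varieties of dimension $2nm-1$ with Gorenstein canonical singularities. Their elliptic genera are defined in \cite{BLSing} (see Section \ref{EllS}).

\begin{theorem}\label{PfThm}
For all $n,m\in\N$, we have $\Ell(X)=\Ell(Y)$.
\end{theorem}

\begin{remark}
For Calabi--Yau manifolds of dimension at most $11$ or equal to $13$, the constant term determines the elliptic genus, but in the other dimensions it does not \cite{BLToric}. Theorem \ref{PfThm} thus gives information beyond the stringy $E$-function once $nm\ge8$.
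\end{remark}

\begin{remark}
The main step is Proposition \ref{Rec}, which removes flavors without locating any of the degenerate poles. It applies to every $N\ge1$ and to each set $D$ separately. That a residue at a meson pole should lower the rank of the gauge group is the Higgs mechanism, which Hori uses in \cite{Hori}, together with mass deformations, to test his dualities. We stress that our results concern elliptic genera, and not the equivalence of the field theories themselves.
\end{remark}

In Section \ref{PrelimS}, we collect what we need about quasi-periodic functions, Jeffrey--Kirwan residues, and elliptic genera of singular varieties. The recursion and the results above are proved in Section \ref{ProofS}.

\section{Preliminaries}\label{PrelimS}

\subsection{Quasi-periodic functions and their poles}\label{ThetaS}
The Jacobi theta function
\begin{equation}\label{theta}
\vartheta(x):=\sum_{\nu\in\frac12+\Z}e\left(\tfrac12\nu^2\tau+\nu\left(x+\tfrac12\right)\right)
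\end{equation}
is odd, its zeros are simple and lie exactly at the points of $\Lambda$, and it satisfies $\vartheta(x+1)=-\vartheta(x)$ and $\vartheta(x+\tau)=-e(-\frac\tau2-x)\vartheta(x)$. We say that a meromorphic function $\phi$ on $\C$ has \emph{level} $A\in\Z$ if
\[
\phi(x+1)=\phi(x),\qquad\phi(x+\tau)=e(Az)\phi(x).
\]
For such a function and $\omega=\alpha\tau+\beta\in\frac12\Lambda$, we put $\phi^\omega(x):=e(-A\alpha z)\phi(x+\omega)$. This defines an action of $\cH$ which respects products. The function $K_A$ has level $A$. Modulo $\Lambda$ its only pole is at $0$, and this pole is simple with residue $c$. We also note that
\begin{equation}\label{mass}
g(z)=0,\qquad g^\omega(x)\,g^\omega(z-x)=1,\qquad g^\omega\left(\tfrac z2\right)=\eps(\omega).
\end{equation}
The first two formulas are immediate, as is the third for $\omega=0$. For $\omega\ne0$, the second formula shows that $g^\omega(\frac z2)$ is a sign, and letting $z\to0$ shows that it is $1$.

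The following classical expansion goes back to Hermite. We prove it by the contour argument which is used in \cite{BRZ}, with an Appell--Lerch sum as the kernel, for Jacobi forms of negative index.

\begin{lemma}\label{Hermite}
Let $\phi$ have level $A\in\N$ and only simple poles, represented modulo $\Lambda$ by $x_1,\dots,x_r$. Then
\[
\phi(x)=\frac1c\sum_{j=1}^rK_A(x-x_j)\res_{v=x_j}\phi(v).
\]
In particular, $\phi$ is determined by its residues.
\end{lemma}

\begin{proof}
The function $v\mapsto\phi(v)K_A(x-v)$ is elliptic, so its residues in a period parallelogram add up to zero. The residue at $v=x$ is $-c\,\phi(x)$.
\end{proof}

\subsection{Jeffrey--Kirwan residues}\label{JKS}
Let $\mathcal Q$ be a finite set of linear forms on $\R^n$ lying in an open half-space. Let $\eta$ be a linear form which is \emph{generic}, that is, contained in no proper subspace spanned by elements of $\mathcal Q$. Consider germs at $0\in\C^n$ which are quotients of a holomorphic function by a product of elements of $\mathcal Q$. By partial fractions, the homogeneous part of degree $-n$ of such a germ is a linear combination of fractions of two kinds:
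\begin{itemize}
\item \emph{basic fractions} $1/(\beta_1\cdots\beta_n)$, with $\beta_1,\dots,\beta_n\in\mathcal Q$ linearly independent;
\item \emph{degenerate fractions}, in which the forms in the denominator do not span.
\end{itemize}
There is a unique linear functional $\JK_\eta$ which depends only on the part of degree $-n$, vanishes on degenerate fractions, and satisfies
\[
\JK_\eta\left(\frac1{\beta_1\cdots\beta_n}\right)=
\begin{cases}|\det(\beta_1,\dots,\beta_n)|^{-1}&\text{if }\eta\in\sum_j\R_{>0}\beta_j,\\0&\text{otherwise}\end{cases}
\]
(see \cite{BV,JK}). It does not change when $\mathcal Q$ is enlarged within an open half-space. We write $\JK_{p,\eta}$ for the corresponding functional at a point $p\in\C^n$.

By an \emph{arrangement} we mean a $\Lambda^n$-invariant family, finite modulo $\Lambda^n$, of hyperplanes $\beta(u)=\mathrm{const}$ in $\C^n$ with $\beta$ integral. For each hyperplane, a choice of $\beta$ up to positive multiples is part of the data, and is called its \emph{charge}. The arrangement is \emph{projective} if the charges of the hyperplanes through any given point lie in an open half-space. For a $\Lambda^n$-periodic meromorphic function $F$ with poles on a projective arrangement, we set
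\[
J(F):=\sum_{p\in\C^n/\Lambda^n}\JK_{p,\eta}(F),
\]
where $\eta$ is generic with respect to all charges. The sum is finite, and for $n=0$ it means $J(F)=F$.

The polar hyperplanes of $F_n^{\Sp}$ and $F_{n,D}$ have the form
\begin{equation}\label{standard}
\beta(u)\in z+\tfrac12\Lambda\qquad\text{or}\qquad\beta(u)\in-\xi_a+\Lambda,
\end{equation}
where $\beta$ is the linear part of the argument of the relevant factor $g$. As in \cite{BEHT}, they are given the charge $\beta$. We call $\xi$ \emph{generic} if $1,\tau,z,\xi_1,\dots,\xi_N$ are linearly independent over $\Q$. In this case there is a $\Q$-linear map $\lambda\colon\C\to\Q$ with $\lambda(1)=\lambda(\tau)=0$, $\lambda(z)=1$, and $\lambda(\xi_a)=-1$. If a hyperplane \eqref{standard} contains $p$, then its charge takes the value $1$ on $(\lambda(p_1),\dots,\lambda(p_n))$. Hence the arrangement is projective. Adding a small positive multiple of $(1,\dots,1)$ to this vector, we see that it remains projective if we adjoin the hyperplanes
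\begin{equation}\label{extra}
u_i\in\tfrac12\Lambda,\qquad\text{with charge }u_i.
\end{equation}

The next fact is stated in \cite{BEHT}. We include a proof, based on the jump formula of \cite{BV}.

\begin{lemma}\label{eta}
The sum $J(F)$ is independent of $\eta$.
\end{lemma}

\begin{proof}
It suffices to let $\eta$ cross one hyperplane $L$ spanned by charges, at a point $\eta_0$ which lies in no other proper subspace spanned by charges. After a change of coordinates in $\mathrm{GL}_n(\Z)$, the space $L$ consists of the forms not involving $u_1$. Put $\eta_+:=\eta_0+\delta u_1$ and $\eta_-:=\eta_0-\delta u_1$, with $\delta>0$ small.

For $p'\in\C^{n-1}$ and generic $s$, only hyperplanes containing the line $\C\times\{p'\}$ pass through $(s,p')$. We may thus define $G_{p'}(s):=\JK_{p',\eta_0}(F(s,\cdot))$. Once the equations of these hyperplanes are cleared from the denominator of $F$, this is a fixed linear combination of Taylor coefficients at $p'$. Hence $G_{p'}$ is an elliptic function. We claim that for $p=(p_1,p')$
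\begin{equation}\label{jump}
\JK_{p,\eta_+}(F)-\JK_{p,\eta_-}(F)=\res_{s=p_1}G_{p'}(s).
\end{equation}
Both sides depend only on the part of degree $-n$ of $F$ at $p$, so we may test \eqref{jump} on basic and degenerate fractions. If the forms in the denominator which lie in $L$ do not span $L$, then both sides vanish. If they span $L$ and the fraction is degenerate, then the denominator does not involve $u_1$, and again both sides vanish. There remains $1/(\beta_1\cdots\beta_n)$, where $\beta_2,\dots,\beta_n\in L$ and $\beta_1$ has $u_1$-coefficient $b\neq0$. Here both sides equal $b^{-1}\JK_{\eta_0}(1/(\beta_2\cdots\beta_n))$.

Summing \eqref{jump} over $p_1\in\C/\Lambda$ gives zero by the Residue Theorem.
\end{proof}

We use Lemma \ref{eta} to carry out one integration at a time.

\begin{lemma}\label{onevar}
Let $n\ge1$, and let $F$ be $\Lambda^n$-periodic with poles on a projective arrangement. Suppose that every charge has nonnegative $u_1$-coefficient, except for those of the hyperplanes $u_1\in x_j+\Lambda$ for some distinct classes $x_1,\dots,x_r\in\C/\Lambda$, which have charge $-u_1$. Then the restrictions of the other hyperplanes and of their charges to $u_1=x_j$ form a projective arrangement, and
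\[
J(F)=-\sum_{j=1}^rJ\Big(\res_{u_1=x_j}F\Big).
\]
\end{lemma}

\begin{proof}
Given $p$, choose $\zeta\in\R^n$ on which all charges at $p$ are positive. Increasing $\zeta_1$ keeps them positive, with the possible exception of $-u_1$. If $p_1=x_j$, then $\zeta_1<0$, and raising $\zeta_1$ to $0$ proves the first assertion. Raising it further shows that the arrangement stays projective if we replace the exceptional charges $-u_1$ by $u_1$. Denote the residues for these new charges by $\JK^+$ and their sum by $J^+$.

If $p_1=x_j$ and $\bar\eta$ is the restriction of $\eta$ to $u_1=0$, then
\[
\JK^+_{p,\eta}(F)-\JK_{p,\eta}(F)=\JK_{p,\bar\eta}\Big(\res_{u_1=x_j}F\Big).
\]
Indeed, after translating $p$ to $0$, both sides vanish on degenerate fractions and on basic fractions without the factor $u_1$. They agree on $1/(u_1\beta_2\cdots\beta_n)$ for the following reason. The form $\bar\eta$ lies in the cone of the restrictions of $\beta_2,\dots,\beta_n$ if and only if $\eta$ lies either in the cone of $u_1,\beta_2,\dots,\beta_n$ or in that of $-u_1,\beta_2,\dots,\beta_n$.

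At points outside the exceptional hyperplanes we have $\JK^+=\JK$. Therefore
\[
J^+(F)-J(F)=\sum_jJ\Big(\res_{u_1=x_j}F\Big).
\]
By Lemma \ref{eta}, we may compute $J^+(F)$ using an $\eta$ with negative $u_1$-coefficient. Such an $\eta$ lies in no cone spanned by the new charges, so $J^+(F)=0$.
\end{proof}

\subsection{Elliptic genera and complete skew forms}\label{EllS}
Let $V$ be a projective variety with Gorenstein canonical singularities. Let $\pi\colon\widehat V\to V$ be a resolution whose exceptional divisors $E_j$ have simple normal crossings. Define the \emph{log discrepancies} $A_j\in\N$ by requiring the relative canonical divisor to be $\sum_j(A_j-1)E_j$. If $x_i$ are the Chern roots of $\widehat V$ and $e_j$ is the class of $E_j$, then
\begin{equation}\label{EllDef}
\Ell(V):=\int_{\widehat V}\cE,\qquad\cE:=\prod_ix_i\,g(x_i)\prod_j\frac{K_{A_j}(e_j)}{g(e_j)}.
\end{equation}
Here $xg(x)$ and $K_A(x)/g(x)$ are read as power series in $x$, and the latter has constant term $1$. Borisov and Libgober \cite{BLSing} proved that $\Ell(V)$ is independent of the resolution. (Their normalization differs by a factor which depends on $V$ only through its dimension.)

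For $N\ge2n+1$, the variety $P_{n,N}$ is normal and Gorenstein with canonical bundle $\mathcal O(-nN)$ (see \cite{BLPf}). Let $\widehat P_{n,N}$ be the space of \emph{complete skew forms} \cite{Thaddeus}, obtained by blowing up the proper transforms of $P_{1,N},\dots,P_{n-1,N}$ in this order, with exceptional divisors $E_1,\dots,E_{n-1}$. Let $\widehat C_{n,N}$ be the total space of the pullback of $\mathcal O(-1)$ to $\widehat P_{n,N}$. We equip it with the preimages of the $E_j$ and with the zero section $E_0$, and we let $\widehat C_{0,N}$ be a point.

We need the following inductive description. On the chart of $\PP(\bigwedge^2\C^N)$ where the entry $(a,b)$ equals $1$, take as coordinates the other entries of the rows $a$ and $b$, together with the Schur complement of the $2\times2$ block. The Schur complement is a skew-symmetric matrix of size $N-2$ whose rank is smaller by $2$. Hence the part of $\widehat P_{n,N}$ over this chart is
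\begin{equation}\label{chart}
\C^{2(N-2)}\times\widehat C_{n-1,N-2},
\end{equation}
and $E_j$ corresponds to $E_{j-1}$. Blowing up the vertex of the cone over a variety with canonical bundle $\mathcal O(-A)$ produces a divisor of log discrepancy $A$. By induction, $\widehat P_{n,N}$ is smooth, the $E_j$ have simple normal crossings, and $A_j=(n-j)(N-2j)$. On $\widehat C_{n,N}$ the same formula holds for $j=0$.

\section{Proofs of the main results}\label{ProofS}

We start with the recursion. We write $\xi^{(a)}$ and $\xi^{(a,b)}$ for the tuple $\xi$ with the indicated entries removed, and $\triangle$ for the symmetric difference of sets.

\begin{proposition}\label{Rec}
Let $N,n,k\ge1$, and let $\xi$ be generic. Then
\begin{equation}\label{RecSp}
Z^{\Sp}_n(\xi)=\sum_{b=2}^NK_{2n}(\xi_1+\xi_b)\prod_{d\ne1,b}g(\xi_d\pm\xi_b)\cdot Z^{\Sp}_{n-1}\big(\xi^{(1,b)}\big)
\end{equation}
and
\begin{equation}\label{RecO}
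\begin{split}
Z_{k,D}(\xi)={}&\sum_{b=2}^NK_k(\xi_1+\xi_b)\,g(\pm2\xi_b)\prod_{d\ne1,b}g(\xi_d\pm\xi_b)\cdot Z_{k-2,D}\big(\xi^{(1,b)}\big)\\
&+\frac12\sum_{\omega\in\cH}K_k^\omega(\xi_1)\prod_{d=2}^Ng^\omega(\xi_d)\cdot Z_{k-1,D\triangle\{\omega\}}\big(\xi^{(1)}\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{RecO}. We may assume that $k=2n+|D|$ with $n\in\N_0$, since otherwise every term is zero. We have $F_{n,D}(u;\xi)=\phi(\xi_1)F_{n,D}(u;\xi^{(1)})$, where
\[
\phi(x):=\prod_ig(x\pm u_i)\prod_{\omega\in D}g^\omega(x).
\]
This function has level $k$, and for generic $u$ its poles are simple. In the sums below, $v$ runs through the $2n$ forms $u_1,-u_1,\dots,u_n,-u_n$, and $i$ is the index of the variable in $v$. Lemma \ref{Hermite} gives
\begin{align*}
\phi(x)={}&\sum_vK_k(x+v)\,g(-2v)\prod_{j\ne i}g(-v\pm u_j)\prod_{\omega\in D}g^\omega(-v)\\
&+\sum_{\omega\in D}K_k^\omega(x)\prod_jg^\omega(\pm u_j)\prod_{\omega'\in D\setminus\{\omega\}}g^{\omega+\omega'}(0).
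\end{align*}
The products which appear here cancel against the denominator of $F_{n,D}$, and we obtain
\begin{equation}\label{split}
F_{n,D}(u;\xi)=\sum_vT_v+\sum_{\omega\in D}K_k^\omega(\xi_1)\prod_{d\ge2}g^\omega(\xi_d)\cdot F_{n,D\setminus\{\omega\}}\big(u;\xi^{(1)}\big),
\end{equation}
where
\begin{equation}\label{Tv}
T_v:=\frac{K_k(\xi_1+v)\,g(-2v)\prod_{d\ge2}g(\xi_d\pm v)}{c\,\prod_{j\ne i}g(v\pm u_j)\prod_{\omega\in D}g^\omega(v)}\;F_{n-1,D}\big(u^{(i)};\xi^{(1)}\big).
\end{equation}
Every term of \eqref{split} is $\Lambda^n$-periodic, and has its poles on the projective arrangement formed by \eqref{standard} and \eqref{extra}. We may therefore apply $J$ term by term. After division by $2^{n+|D|}n!$, the second sum in \eqref{split} gives the terms of \eqref{RecO} with $\omega\in D$. If $n=0$, all other terms of \eqref{RecO} vanish and we are done.

Let $n\ge1$. To compute $J(T_v)$, we use $v$ and the $u_j$ with $j\neq i$ as coordinates. By \eqref{Tv}, the only polar hyperplanes whose charge has negative $v$-coefficient are
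\begin{itemize}
\item the hyperplanes $v\in\xi_b+\Lambda$ with $b\ge2$;
\item the hyperplanes $v\in\frac12\Lambda$, in the case $v=-u_i$.
\end{itemize}
Thus Lemma \ref{onevar} applies. At $v=\xi_b$, the products in the denominator of \eqref{Tv} cancel the factors of $F_{n-1,D}$ containing $\xi_b$, so that
\[
-\res_{v=\xi_b}T_v=K_k(\xi_1+\xi_b)\,g(\pm2\xi_b)\prod_{d\ne1,b}g(\xi_d\pm\xi_b)\cdot F_{n-1,D}\big(u^{(i)};\xi^{(1,b)}\big).
\]
At $v=\omega\in D$ there is no pole, since $1/g^\omega(v)$ vanishes there. At $v=\omega\notin D$, we use that $T_v$ has level $k-2-(k-2)=0$ in $v$. Shifting $v$ by $\omega$ thus amounts to letting $\omega$ act on each factor that involves $v$. As $g(-2v)$ has residue $-\frac c2$ at $0$, we find that
\[
-\res_{v=\omega}T_v=\frac12K_k^\omega(\xi_1)\prod_{d\ge2}g^\omega(\xi_d)\cdot F_{n-1,D\cup\{\omega\}}\big(u^{(i)};\xi^{(1)}\big).
\]
In both formulas, the restricted charges of the polar hyperplanes are those prescribed in \eqref{standard}. The first residue occurs for all $2n$ forms $v$, and the second for $n$ of them. Since
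\[
\frac{2n}{2^{n+|D|}n!}=\frac1{2^{n-1+|D|}(n-1)!},\qquad\frac n{2^{n+|D|}n!}=\frac1{2^{n-1+(|D|+1)}(n-1)!},
\]
we obtain the remaining terms of \eqref{RecO}.

For \eqref{RecSp}, we argue in the same way with $k=2n$ and $D=\emptyset$. In \eqref{Tv}, the function $F_{n-1,D}$ is replaced by $F^{\Sp}_{n-1}$, and $g(-2v)$ by $g(-2v)/g(\pm2v)=1/g(2v)$. There are then no poles at half-periods, and the factor $g(\pm2\xi_b)$ disappears from the residue at $v=\xi_b$.
\end{proof}

By induction on $N$, Proposition \ref{Rec} extends $Z^{\Sp}_n$ and $Z_{k,D}$ to meromorphic functions of $\xi$. They are symmetric by definition, so the recursions hold with any $\xi_a$ in the role of $\xi_1$. In particular:
\begin{itemize}
\item $Z_n^{\Sp}$ has level $2n$ in each variable, and its poles are simple and lie on the divisors $\xi_a+\xi_b\in\Lambda$ with $a<b$;
\item $Z_{k,D}$ has level $k$ in each variable, and its poles are simple and lie on the divisors $\xi_a+\xi_b\in\Lambda$ with $a\le b$.
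\end{itemize}

We also need certain special values. Jeffrey--Kirwan residues need not commute with specialization of the parameters, so we derive these from the recursion.

\begin{lemma}\label{decouple}
The following identities of meromorphic functions hold.
\begin{enumerate}
\item[(i)] Let $\xi_1+\xi_2=z$. If $N\ge3$ is odd, then $Z^{\Sp}_n(\xi)=Z^{\Sp}_n(\xi^{(1,2)})$. If $N\ge\max(k,2)$, then $Z_{k,D}(\xi)=Z_{k,D}(\xi^{(1,2)})$.
\item[(ii)] Let $\xi_1=\frac z2+\omega$ with $\omega=\alpha\tau+\beta\in\frac12\Lambda$. Then
\[
Z_k(w;\xi)=e(k\alpha z)\,(-\eps(\omega))^k\,\langle\omega,w\rangle\,Z_k\big(w;\xi^{(1)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If there are no variables $u_i$, the claim follows from \eqref{mass}. Otherwise we use induction on $N$. For $N\ge3$, apply Proposition \ref{Rec} with $\xi_3$ as the distinguished variable. The terms with $b=1$ and $b=2$ contain the factor $g(\xi_1+\xi_2)$, which vanishes. In each other term, the factors $g$ or $g^\omega$ containing $\xi_1$ cancel those containing $\xi_2$, by \eqref{mass}. The induction hypothesis then removes $\xi_1$ and $\xi_2$ from the last factor. What remains is the recursion for $\xi^{(1,2)}$.

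The only case left is $N=k=2$, $D=\emptyset$. Here the definition gives
\[
Z_{2,\emptyset}(\xi_1,\xi_2)=\tfrac12g(\xi_1+\xi_2)\big(g(2\xi_1)g(\xi_2-\xi_1)+g(2\xi_2)g(\xi_1-\xi_2)\big),
\]
which vanishes for $\xi_1+\xi_2=z$. For $N=0$ we also have $Z_{2,\emptyset}=0$, as the integrand is constant.

(ii) We may assume that $k\ge1$ and that $\xi^{(1)}$ is generic. By \eqref{mass}, the function $\phi$ in the proof of Proposition \ref{Rec} takes at $\frac z2+\omega$ the value
\[
\kappa:=e(k\alpha z)\prod_{\omega'\in D}\eps(\omega+\omega'),
\]
which does not depend on $u$. So for $\xi_1=\frac z2+\omega$, the left-hand side of \eqref{split} equals $\kappa F_{n,D}(u;\xi^{(1)})$. Moreover, the pole of $K_k(\xi_1+v)$ in \eqref{Tv} is now cancelled by a zero of $g(-2v)$. All terms of \eqref{split} therefore have their poles on the projective arrangement given by \eqref{extra} and by \eqref{standard} for $\xi^{(1)}$. The rest of that proof applies unchanged, and shows that $\kappa Z_{k,D}(\xi^{(1)})$ is the value of the right-hand side of \eqref{RecO} at $\xi_1=\frac z2+\omega$.

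Finally, we have $\eps(\omega+\omega')=-\eps(\omega)\eps(\omega')\langle\omega,\omega'\rangle$. If $D$ has sum $w$, this gives
\[
\kappa=e(k\alpha z)(-\eps(\omega))^k\eps(D)\langle\omega,w\rangle.
\]
The factor $\eps(D)$ turns the sign in \eqref{Zkw} into the one for $N-1$ flavors.
\end{proof}

The dualities now follow by comparing residues.

\begin{proof}[Proof of Theorem \ref{SpThm}]
For $N=1$ and $n\ge1$, the sum in \eqref{RecSp} is empty. The vanishing statement follows from this by induction, again using \eqref{RecSp}.

We prove \eqref{SpEq} by induction on $N$, the case $N=1$ being trivial. By \eqref{mass}, we have $g(\xi_a+\xi_b)g(\widetilde\xi_a+\widetilde\xi_b)=1$. Hence the statement is symmetric in $n$ and $m$, and we may assume that $n\ge1$.

Fix generic $\xi_2,\dots,\xi_N$, and view both sides as functions of $\xi_1$. They have level $2n=(N-1)-2m$. The poles of $Z_m^{\Sp}(\widetilde\xi\,)$ lie at $\xi_1+\xi_b\in z+\Lambda$, and are cancelled by the zeros of $g(\xi_1+\xi_b)$. Thus both sides have at most simple poles, located at $\xi_1\in-\xi_b+\Lambda$. At $\xi_1=-\xi_b$ we have $\widetilde\xi_1+\widetilde\xi_b=z$. By Lemma \ref{decouple} (i), the residue of the right-hand side there is
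\[
c\prod_{d\ne1,b}g(\xi_d\pm\xi_b)\prod_{\substack{d<d'\\d,d'\ne1,b}}g(\xi_d+\xi_{d'})\cdot Z_m^{\Sp}\big(\widetilde\xi^{\,(1,b)}\big).
\]
By the induction hypothesis and \eqref{RecSp}, this is also the residue of the left-hand side. Lemma \ref{Hermite} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OThm}]
The parity of $N+k$ is the same in all terms of \eqref{RecO}, and $\eps(D\triangle\{\omega\})=\eps(D)\eps(\omega)$. Summing over $D$, we get for $N,k\ge1$
\begin{equation}\label{RecW}
\begin{split}
Z_k(w;\xi)={}&\sum_{b=2}^NK_k(\xi_1+\xi_b)\,g(\pm2\xi_b)\prod_{d\ne1,b}g(\xi_d\pm\xi_b)\cdot Z_{k-2}\big(w;\xi^{(1,b)}\big)\\
&+\frac12\sum_{\omega\in\cH}\eps(\omega)^{N+k+1}K_k^\omega(\xi_1)\prod_{d=2}^Ng^\omega(\xi_d)\cdot Z_{k-1}\big(w+\omega;\xi^{(1)}\big).
\end{split}
\end{equation}

We first prove the vanishing statement, starting with $N=0$. Let $k=2$. We have seen that $Z_{2,\emptyset}=0$. For $w\ne0$, the two sets $D$ with sum $w$ both have $Z_{2,D}=1/(4g^w(0))$, and they enter \eqref{Zkw} with opposite signs. Now let $k\ge3$. If $Z_{k-1}$ vanishes for $N=0$, then $Z_k$ vanishes for $N=1$ by \eqref{RecW}, and hence for $N=0$ by Lemma \ref{decouple} (ii). This settles $N=0$, and \eqref{RecW} then gives all $N\le k-2$.

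We prove \eqref{OEq} by induction on $N$. The transform $f\mapsto\frac12\sum_{w'}\langle\,\cdot\,,w'\rangle f(w')$ is an involution, and $M(\xi)M(\widetilde\xi\,)=1$. The statement is therefore symmetric in $k$ and $l$, and we may assume that $k\ge1$, so that $l\le N$. If $N=0$, then $(k,l)=(1,0)$ and both sides equal $\frac12$.

Let $N\ge1$, and view both sides as functions of $\xi_1$. They have level $k=(N+1)-l$. The poles of $Z_l(w';\widetilde\xi\,)$ are cancelled by zeros of $M(\xi)$. So both sides have at most simple poles, at $\xi_1\in-\xi_b+\Lambda$ and at $\xi_1\in\frac12\Lambda$.

Consider the residues at $\xi_1=-\xi_b$, divided by $c\,g(\pm2\xi_b)\prod_{d\ne1,b}g(\xi_d\pm\xi_b)$. By \eqref{RecW} and Lemma \ref{decouple} (i), they are
\[
Z_{k-2}\big(w;\xi^{(1,b)}\big)\qquad\text{and}\qquad(-1)^{kl}M\big(\xi^{(1,b)}\big)\cdot\frac12\sum_{w'}\langle w,w'\rangle Z_l\big(w';\widetilde\xi^{\,(1,b)}\big).
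\]
For $k\ge2$ these agree by induction. For $k=1$ the first is zero by definition, and the second is zero by the vanishing statement, as $l=N$.

Next consider the residues at $\xi_1=-\omega$, where $\omega=\alpha\tau+\beta\in\frac12\Lambda$. The residue of $M$ at this point is
\[
\frac c2\,e\big(-(N+1)\alpha z\big)\prod_{d\ge2}g^\omega(\xi_d)\cdot M\big(\xi^{(1)}\big),
\]
and $\widetilde\xi_1=\frac z2+\omega$. We divide both residues by $\frac c2e(-k\alpha z)\prod_{d\ge2}g^\omega(\xi_d)$. Since $N+k+1\equiv l\pmod2$, equation \eqref{RecW} and Lemma \ref{decouple} (ii) give
\[
\eps(\omega)^lZ_{k-1}\big(w+\omega;\xi^{(1)}\big)
\]
for the left-hand side, and
\[
\eps(\omega)^l(-1)^{(k-1)l}M\big(\xi^{(1)}\big)\cdot\frac12\sum_{w'}\langle w+\omega,w'\rangle Z_l\big(w';\widetilde\xi^{\,(1)}\big)
\]
for the right-hand side. These agree by induction, and Lemma \ref{Hermite} yields \eqref{OEq}.
\end{proof}

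\begin{proof}[Proof of Corollary \ref{OCor}]
The first identity is \eqref{OEq} with $w=0$, and the second is the sum of \eqref{OEq} over $w$. The third follows from $\frac12\sum_w\eps(w)\langle w,w'\rangle=-\eps(w')$. For $l=0$, equation \eqref{OEq} says that $Z_k(w;\xi)=\frac12M(\xi)$ for all $w$.
\end{proof}

For Theorem \ref{PfThm}, we first relate $Z^{\Sp}_n$ to the Pfaffian variety. Let $H$ be the pullback of the hyperplane class to $\widehat P_{n,N}$, and let $\cE$ be the class \eqref{EllDef} on $\widehat P_{n,N}$.

\begin{lemma}\label{geom}
Let $n\ge1$ and $N\ge2n+1$. For $s\notin\Lambda$, we have
\[
Z_n^{\Sp}\left(\tfrac s2,\dots,\tfrac s2\right)=\int_{\widehat P_{n,N}}\cE\cdot K_{nN}(s-H).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be generic, and write $\xi+\frac s2$ for the tuple with entries $\xi_a+\frac s2$. By \eqref{RecSp} and induction, $s\mapsto Z^{\Sp}_n(\xi+\frac s2)$ has level $2n+(N-2)+(n-1)(N-2)=nN$. Its poles are simple and lie at $s\in-\xi_a-\xi_b+\Lambda$, and the residues can be read off from \eqref{RecSp}. Lemma \ref{Hermite} gives
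\begin{equation}\label{sexp}
Z^{\Sp}_n\left(\xi+\tfrac s2\right)=\sum_{a<b}K_{nN}(s+\xi_a+\xi_b)B_{ab},
\end{equation}
where
\[
B_{ab}:=\prod_{d\ne a,b}g(\xi_d-\xi_a)\,g(\xi_d-\xi_b)\cdot Z^{\Sp}_{n-1}\left(\xi^{(a,b)}-\tfrac{\xi_a+\xi_b}2\right).
\]

Let the diagonal torus act on $\C^N$ with weights $\xi_1,\dots,\xi_N$. Its fixed points on $\PP(\bigwedge^2\C^N)$ are the coordinate points $[ab]$ with $a<b$, and the fiber of $\mathcal O(-1)$ at $[ab]$ has weight $\xi_a+\xi_b$. In the chart \eqref{chart}, the weights on the first factor are $\xi_d-\xi_a$ and $\xi_d-\xi_b$. The action on the second factor is the one attached to the tuple $\xi^{(a,b)}-\frac{\xi_a+\xi_b}2$. It follows inductively that $\widehat P_{n,N}$ and $\widehat C_{n,N}$ have finitely many fixed points.

Attach to each fixed point a product over its tangent weights $x$, with factor $K_{A_j}(x)$ for the direction normal to a divisor $E_j$, and $g(x)$ for every other direction. We claim that these products add up to $Z_n^{\Sp}(\xi)$ on $\widehat C_{n,N}$. This is trivial for $n=0$. If it holds for $n-1$, then by \eqref{chart} the fixed points of $\widehat P_{n,N}$ over $[ab]$ contribute $B_{ab}$. As $A_0=nN$, the claim for $n$ is then \eqref{sexp} with $s=0$.

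The equivariant class $H$ restricts to $-\xi_a-\xi_b$ over $[ab]$. By the localization formula in equivariant cohomology \cite{AB}, the right-hand side of \eqref{sexp}, expanded in homogeneous terms in $\xi$, is therefore the equivariant integral of $\cE\cdot K_{nN}(s-H)$ over $\widehat P_{n,N}$. For $s\notin\Lambda$, the left-hand side is holomorphic at $\xi=0$. Comparing constant terms proves the lemma.
\end{proof}

The last step exchanges two residues of one elliptic function. This is the way in which the phases of a gauge theory are compared in \cite{BEHT}.

\begin{proof}[Proof of Theorem \ref{PfThm}]
Consider
\[
\Psi(s):=Z_n^{\Sp}\left(\tfrac s2,\dots,\tfrac s2\right)g(s)^{-nN}.
\]
By Lemma \ref{geom}, this function has level $0$, so it is elliptic, and its only poles modulo $\Lambda$ are at $s=0$ and $s=z$. Since $K_{nN}(x)-c/x$ is holomorphic at $0$ and $H$ is nilpotent, the same lemma gives
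\[
\res_{s=0}\Psi(s)=c\int_{\widehat P_{n,N}}\cE\cdot g(H)^{-nN}.
\]
By Bertini's theorem and adjunction, the preimage $\widehat X$ of $X$ in $\widehat P_{n,N}$ is a resolution of $X$. Its exceptional divisors are cut out by the $E_j$, have simple normal crossings, and have log discrepancies $A_j$. The class of $\widehat X$ is $H^{nN}$, and its normal bundle is $\mathcal O(1)^{\oplus nN}$. Hence
\[
\Ell(X)=\int_{\widehat P_{n,N}}\frac{\cE\cdot H^{nN}}{(Hg(H))^{nN}}=\frac1c\res_{s=0}\Psi(s).
\]

Now $\binom N2=nN+mN$, so Theorem \ref{SpThm} and \eqref{mass} show that
\[
\Psi(z-s)=Z_m^{\Sp}\left(\tfrac s2,\dots,\tfrac s2\right)g(s)^{-mN}.
\]
This is the function attached to $Y$ in the same way, and so $\Ell(Y)=-\frac1c\res_{s=z}\Psi(s)$. The two residues of $\Psi$ add up to zero. This proves the theorem for $z\notin\Q\tau+\Q$, and hence for all $z$, since both sides are meromorphic in $z$.
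\end{proof}

\end{document}
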